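\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{titled}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 #2 \thmnote{(#3)}}
\theoremstyle{titled}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ui}{\mathcal{U}}
\newcommand{\Ufin}{\mathcal{U}_{\rm fin}}
\newcommand{\Umix}{\mathcal{U}_{\rm mix}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\psib}{{\boldsymbol\psi}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A short proof of convergence for the double contact process}
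\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The \emph{double contact process} couples a contact process to an annihilating branching process. Latz and Swart proved that it converges to one and the same invariant law from every shift-invariant initial law under which both components are nonempty. We give a short, self-contained proof of their theorem, in all dimensions and for their full range of parameters. One factorisation over isolated boxes replaces the separate estimates for the two components. An elementary $\ell^2$ inequality replaces the complete convergence theorem that was needed for the annihilating branching process without deaths.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Latz and Swart \cite{LS23} introduced the double contact process and determined its long-time behaviour from shift-invariant initial laws. Their proof draws on several earlier results about the two components, notably a parity estimate of Sturm and Swart \cite{SS08} and a complete convergence theorem of Bramson, Ding and Durrett \cite{BDD91}. Our aim is to prove the same theorem directly. We take for granted only the graphical construction of the process and elementary facts about Markov chains.

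\subsection{The process of interest}

We identify a configuration of zeros and ones with its set of ones. The state space $\Ui$ then consists of all pairs $x=(x_1,x_2)$ of subsets of $\Z^d$, with the product topology. We write $\zero:=(\emptyset,\emptyset)$ and
\[
\Ufin:=\{x\in\Ui:|x_1|+|x_2|<\infty\},\qquad
\Umix:=\{x\in\Ui:x_1\neq\emptyset\text{ and }x_2\neq\emptyset\}.
\]
The dynamics are driven by independent Poisson processes of \emph{marks}. Each ordered pair $(i,j)$ of nearest neighbours carries three types of arrows, and each site carries three types of deaths, with the following non-negative rates.
\begin{center}
\begin{tabular}{l|ccc}
acts on & both components & component 1 only & component 2 only\\
\hline
arrow $i\to j$ & $\la$ & $\la_\vee$ & $\la_\oplus$\\
death at $i$ & $\de$ & $\de_\vee$ & $\de_\oplus$
\end{tabular}
\end{center}
For $k\in\{1,2\}$, a \emph{$k$-arrow} or \emph{$k$-death} is one that acts on component $k$, and possibly on the other component as well. These marks have the total rates
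\[
\la_1:=\la+\la_\vee,\qquad\de_1:=\de+\de_\vee,\qquad
\la_2:=\la+\la_\oplus,\qquad\de_2:=\de+\de_\oplus,
\]
and they act as follows.
\begin{itemize}
\item If $i\in x_1$, then a $1$-arrow $i\to j$ replaces $x_1$ by $x_1\cup\{j\}$.
\item If $i\in x_2$, then a $2$-arrow $i\to j$ replaces $x_2$ by the symmetric difference $x_2\sd\{j\}$.
\item A $k$-death at $i$ replaces $x_k$ by $x_k\setminus\{i\}$.
\end{itemize}
The resulting Markov process $X=(X^1_t,X^2_t)_{t\geq0}$ is the \emph{double contact process} (2CP) of \cite{LS23}. Its first component is a contact process (CP). Its second is an annihilating branching process, also called a cancellative contact process (cCP). The symbols $\P^x$ and $\E^x$ refer to the process started in $x$.

\subsection{The basic duality relation}

With the convention $0^0:=1$, the duality function of \cite{LS23} reads
\[
\psib(x,y):=0^{|x_1\cap y_1|}\,(-1)^{|x_2\cap y_2|}\qquad(x\in\Ui,\ y\in\Ufin).
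\]
We need two of its properties. Latz and Swart derive them from their general theory of monoid duality and from the Stone--Weierstrass theorem. For this particular process, each takes only a few lines.

\begin{proposition}[Self-duality]\label{P:dual}
Let $X$ and $Y$ be independent 2CPs with the same rates, where $X_0$ has an arbitrary law and $Y_0=y\in\Ufin$. Then, for all $s,t\geq0$, one has $Y_t\in\Ufin$ almost surely and
\begin{equation}\label{dual}
\E\big[\psib(X_{s+t},y)\big]=\E\big[\psib(X_s,Y_t)\big].
\end{equation}
\end{proposition}

\begin{lemma}[Informativeness]\label{L:info}
A probability law $\mu$ on $\Ui$ is determined by the numbers $\int\psib(x,y)\,\di\mu(x)$ with $y\in\Ufin$. If each of these numbers converges along a family of laws $(\mu_t)_{t\geq0}$ as $t\to\infty$, then $\mu_t$ converges weakly.
\end{lemma}

\subsection{Long-time behaviour}

We denote the extinction probability by
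\[
q(y):=\P^y\big[X_t=\zero\text{ for some }t\geq0\big]\qquad(y\in\Ufin).
\]
The following is the main theorem of \cite{LS23}.

\begin{theorem}[Joint invariant law]\label{T:main}
Assume that $\la_1+\de_1>0$ and $\la_2+\de_2>0$. Then exactly one probability law $\nu$ on $\Ui$ satisfies
\begin{equation}\label{nu}
\int\psib(x,y)\,\di\nu(x)=q(y)\qquad(y\in\Ufin).
\end{equation}
This law is invariant for the 2CP. For every shift-invariant initial law concentrated on $\Umix$, the law of $X_t$ converges weakly to $\nu$ as $t\to\infty$.
\end{theorem}

The only earlier proof that we know of is the one in \cite{LS23}.\footnote{Our description of it follows the arXiv version of September 2022.} Both proofs use the strategy of Harris \cite{Har76}, which was adapted to cancellative systems in \cite{BDD91,SS08}. One shows that $\E[\psib(X_1,y)]$ is small when $y$ is large, and that the dual process is unlikely to be small without being empty. The simplification lies in how these two steps are proved.

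For the first step, \cite{LS23} quotes an intersection lemma for the CP from \cite{Swa22} and deduces a parity lemma for the cCP from \cite[Corollary~9]{SS08}. Lemma~\ref{L:box} below does the work of both. It rests on the fact that $\psib$ factorises over boxes that no arrow enters or leaves. Inside a box it then suffices to show that the factor is not a deterministic sign, and one extra arrow shows this for either component. The idea of randomising a parity by local Poisson events goes back to \cite{BDD91}. The final averaging over the initial state is a variant of the classical use of H\"older's inequality for the CP; see \cite[Chapter~6]{Swa22}.

The second step is easy and well known when deaths occur. The difficult case is the cCP without deaths, whose size is not monotone in time. Here \cite{LS23} invokes \cite[Theorem~1.3]{BDD91}, also proved by Sudbury \cite{Sud90}, according to which this process converges from every nonempty state to product measure with density $1/2$. That result already contains the corresponding marginal of Theorem~\ref{T:main}. We show instead that each single state has exponentially small probability at time $t$ (Lemma~\ref{L:spread}), while only polynomially many states of bounded size are within reach. The exponential bound is an instance of the link between non-amenability and spectral gaps that originates with Kesten \cite{Kes59}. Combining a spectral gap with a bound on the speed of propagation is familiar from kinetically constrained models \cite{BCMRT13}. For recent results on those models and on a biased version of the cCP without deaths, see \cite{MST25}.

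\subsection{Outline}

Section~\ref{S:dual} recalls the graphical construction and reads off Proposition~\ref{P:dual} from it; Lemma~\ref{L:info} is proved there too. Section~\ref{S:main} carries out the two steps described above and ends with the proof of Theorem~\ref{T:main}.

\section{Duality and informativeness}\label{S:dual}

A \emph{$k$-path} moves forward in time, may jump finitely often along $k$-arrows, and meets no $k$-death. There are $(2d)^n$ nearest-neighbour routes of length $n$ from a given site. Hence the expected number of $k$-paths in the time interval $[0,t]$ that start at a given site and make exactly $n$ jumps is at most
\begin{equation}\label{count}
\frac{(2d\la_kt)^n}{n!}.
\end{equation}
The same bound holds for paths that end at a given site. So the number $N^k_t(A,B)$ of $k$-paths from $A\times\{0\}$ to $B\times\{t\}$ is almost surely finite whenever $A$ or $B$ is finite.

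A $k$-arrow $i\to j$ adds the number of $k$-paths arriving at $i$ to the number arriving at $j$, and a $k$-death resets the number at its site to zero. The 2CP started in $x$ is therefore given by
\begin{equation}\label{graph}
X^1_t=\big\{j:N^1_t(x_1,\{j\})>0\big\},\qquad
X^2_t=\big\{j:N^2_t(x_2,\{j\})\text{ is odd}\big\}.
\end{equation}
This is the usual graphical construction of additive and cancellative systems \cite{Gri79}. The next proof is the usual time reversal, applied to both components at once.

\begin{proof}[Proof of Proposition~\ref{P:dual}]
Summing (\ref{count}) over $n$ gives
\begin{equation}\label{mean}
\E^y\big[|X^k_t|\big]\leq|y_k|\,e^{2d\la_kt},
\end{equation}
so $Y_t\in\Ufin$ almost surely. By (\ref{graph}), the process started in $x$ satisfies
\begin{equation}\label{paths}
\psib(X_t,y)=0^{N^1_t(x_1,y_1)}\,(-1)^{N^2_t(x_2,y_2)}.
\end{equation}
Reverse time on $[0,t]$ and turn every arrow around, keeping the types of all marks. This preserves the law of the marks and exchanges $N^k_t(A,B)$ with $N^k_t(B,A)$ for both values of $k$. Hence $\E^x[\psib(X_t,y)]=\E[\psib(x,Y_t)]$. Integrating over $x$ with respect to the law of $X_s$ and using the Markov property, we obtain (\ref{dual}).
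\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:info}]
Let $\De\subset\Z^d$ be finite and consider the coordinates $\xi=1_{\{i\in x_k\}}$ with $i\in\De$ and $k\in\{1,2\}$. The functions $\psib(\,\cdot\,,y)$ with $y_1,y_2\subset\De$ are precisely the products that have one factor for each coordinate, chosen from $\{1,1-\xi\}$ if $k=1$ and from $\{1,1-2\xi\}$ if $k=2$. Both pairs are bases of the space of functions of $\xi\in\{0,1\}$, so these products span all functions of $(x_1\cap\De,x_2\cap\De)$. Both claims follow, since laws on $\Ui$ and their weak convergence are determined by the finite-dimensional marginals.
\end{proof}

\section{The main convergence result}\label{S:main}

We prepare for the proof of Theorem~\ref{T:main} with three lemmas. The first one treats the two components in the same way. Its bound is uniform in the component of $y$ that is not assumed to be large.

\begin{lemma}[Decay of the duality function]\label{L:box}
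Let $k\in\{1,2\}$ and $\la_k>0$. Assume that the law of $X_0$ is shift-invariant and that $X^k_0\neq\emptyset$ almost surely. Then for each $\eps>0$ there is an $N\geq1$ such that
\[
\big|\E[\psib(X_1,y)]\big|\leq\eps\qquad\text{for all }y\in\Ufin\text{ with }|y_k|>N.
\]
\end{lemma}

\begin{proof}
By a \emph{box} we mean a translate of $\{-R,\ldots,R\}^d$. The assumptions on $X_0$ allow us to fix $R\geq1$ so that
\begin{equation}\label{dense}
\P\big[X^k_0\cap B=\emptyset\big]\leq\eps/2\qquad\text{for every box }B.
\end{equation}
Until the last step, we work with a deterministic initial state $x$. For $\De\subset\Z^d$, let $W_\De$ be the right-hand side of (\ref{paths}) at $t=1$ when only the paths that stay in $\De$ are counted. In other words, $W_\De$ is the value of $\psib(\,\cdot\,,y)$ at time $1$ for the process that starts in $(x_1\cap\De,x_2\cap\De)$ and uses only the marks inside $\De$.

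\medskip\noindent
\emph{One box.} We claim that there is a $c<1$, not depending on $x$ or $y$, such that
\begin{equation}\label{onebox}
\big|\E[W_B]\big|\leq c\qquad\text{for every box $B$ that meets $x_k$ and has its centre in $y_k$.}
\end{equation}
Let $j$ be the centre of $B$ and let $i$ be a neighbour of $j$. Choose a type of $k$-arrow with positive rate, and a shortest nearest-neighbour route in $B$ from $x_k\cap B$ to $i$, of length zero if $i\in x_k$. With positive probability, the only marks inside $B$ during $[0,1]$ are arrows of the chosen type, one for each step of the route and in that order. As the route is shortest, each of them points to a site that is vacant in component $k$. They therefore produce a state $x'$ with $i\in x'_k$. Also with positive probability, the marks consist of these arrows followed by one more arrow $i\to j$ of the same type. Call the resulting state $x''$.

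If $k=1$, then $j\in x''_1\cap y_1$. If $k=2$, then $|x'_2\cap y_2|$ and $|x''_2\cap y_2|$ have opposite parities. In both cases, whatever the arrows do to the other component,
\[
\psib(x',y)\,\psib(x'',y)\leq0.
\]
Thus $W_B$ is neither almost surely $1$ nor almost surely $-1$, and so $|\E[W_B]|<1$. Up to translation, there are only finitely many possibilities for the restrictions of $x$ and $y$ to $B$. This proves (\ref{onebox}).

\medskip\noindent
\emph{Many boxes.} Let $n\geq1$ and suppose that $|y_k|>N:=n(2R+2)^d$. Then $y_k$ contains $n$ sites that are congruent modulo $(2R+2)\Z^d$. The boxes $B_1,\ldots,B_n$ centred at these sites are disjoint, and no edge joins two of them. Call a box \emph{isolated} if no arrow of any type enters or leaves it during $[0,1]$. Our boxes are isolated independently of each other, with a common probability $p\in(0,1)$.

Let $I:=\{m:B_m\text{ is isolated}\}$ and $\De:=\Z^d\setminus\bigcup_{m\in I}B_m$. Every path stays in $\De$ or in a single $B_m$ with $m\in I$, so (\ref{paths}) factorises as
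\[
\psib(X_1,y)=W_\De\prod_{m\in I}W_{B_m}.
\]
The set $I$ depends only on the arrows across the boundaries of the boxes. Given $I$, the variables $W_{B_m}$ with $m\in I$ therefore keep their unconditional laws and are independent of each other and of $W_\De$. Since $|W_\De|\leq1$, we obtain from (\ref{onebox}) that
\[
\big|\E^x[\psib(X_1,y)]\big|
\leq\E\Big[\prod_{m\in I}\big|\E[W_{B_m}]\big|\Big]
=\prod_{m=1}^n\Big(1-p+p\big|\E[W_{B_m}]\big|\Big)
\leq\rho^{K(x)},
\]
where $\rho:=1-p+pc\in(0,1)$ and $K(x)$ is the number of boxes $B_m$ that meet $x_k$.

\medskip\noindent
\emph{Averaging.} By convexity, $\rho^K\leq(1-K/n)+(K/n)\rho^n$ for $0\leq K\leq n$. By (\ref{dense}), $\E[1-K(X_0)/n]\leq\eps/2$. Hence $|\E[\psib(X_1,y)]|\leq\eps/2+\rho^n$. As $\rho$ depends on neither $n$ nor $y$, we can choose $n$ so that $\rho^n\leq\eps/2$.
\end{proof}

We turn to the process started in a finite state, beginning with the cCP without deaths.

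\begin{lemma}[Spreading without deaths]\label{L:spread}
Assume that $\la_2>0$ and $\de_2=0$, and let $y\in\Ufin$ with $y_2\neq\emptyset$. Then, under $\P^y$, the component $X^2$ never becomes empty, and
\[
\P^y\big[X^2_t=z\big]\leq e^{-\la_2t/128}\qquad(t\geq0,\ z\subset\Z^d).
\]
\end{lemma}

\begin{proof}
An arrow does not remove the site from which it starts. So $X^2$ is a Markov chain on the countable set $\Si$ of nonempty finite subsets of $\Z^d$. It does not explode, since by (\ref{count}) it reaches only finitely many sites in finite time. Its jump rates are
\[
r\big(z,z\sd\{j\}\big)=\la_2\,\big|\{i\in z:i\text{ is a neighbour of }j\}\big|,
\]
and $r(z,z')=0$ otherwise. They are symmetric, and $\sum_{z'}r(z,z')=2d\la_2|z|$. Write $\|\cdot\|$ for the norm of $\ell^2(\Si)$ and put
\[
p_t(z):=\P^y\big[X^2_t=z\big],\qquad
D(f):=\sum_{z,z'\in\Si}r(z,z')\big(f(z)-f(z')\big)^2.
\]
By symmetry, the forward equation reads $\partial_sp_s(z)=\sum_{z'}r(z,z')(p_s(z')-p_s(z))$. We multiply it by $2p_s(z)$, integrate over $s$, sum over $z$, and use symmetry again to get
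\begin{equation}\label{energy}
\|p_t\|^2=1-\int_0^tD(p_s)\,\di s.
\end{equation}
Fubini's theorem applies here because $\sum_{z,z'}r(z,z')p_s(z)=2d\la_2\E^y[|X^2_s|]$ is bounded on $[0,t]$, by (\ref{mean}).

To bound $D$ from below, let $e:=(1,0,\ldots,0)$. For $z\in\Si$ with lexicographically largest element $m$, define
\[
\alpha(z):=z\cup\{m+e\},\qquad\beta(z):=\alpha(z)\setminus\{m\}.
\]
Both sets have largest element $m+e$, so each of them determines $m$ and then $z$. Moreover, $\alpha(z)$ contains $m$ and $\beta(z)$ does not. Thus $\alpha,\beta:\Si\to\Si$ are injections with disjoint images. For $f\in\ell^2(\Si)$, it follows that
\[
\|f\circ\alpha\|^2+\|f\circ\beta\|^2\leq\|f\|^2,
\]
so one of $f\circ\alpha$ and $f\circ\beta$ has norm at most $\|f\|/\sqrt2\leq\frac34\|f\|$.

On the other hand, the arrow $m\to m+e$ takes $z$ to $\alpha(z)$, and the arrow $m+e\to m$ takes $\alpha(z)$ to $\beta(z)$. Keeping only the terms of $D(f)$ that belong to the first or to the second kind of jump, we find that
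\[
\|f-f\circ\alpha\|\leq\eta\quad\text{and}\quad\|f\circ\alpha-f\circ\beta\|\leq\eta,
\qquad\text{where }\eta:=\sqrt{D(f)/\la_2}.
\]
The triangle inequality now gives $\|f\|\leq\frac34\|f\|+2\eta$, that is, $D(f)\geq\la_2\|f\|^2/64$. By (\ref{energy}), the function $t\mapsto e^{\la_2t/64}\|p_t\|^2$ is then non-increasing. Hence $p_t(z)\leq\|p_t\|\leq e^{-\la_2t/128}$.
\end{proof}

\begin{lemma}[Extinction or growth]\label{L:growth}
Let $k\in\{1,2\}$ and $\la_k+\de_k>0$. Then
\[
\lim_{t\to\infty}\P^y\big[0<|X^k_t|\leq N\big]=0\qquad(y\in\Ufin,\ N\geq1).
\]
\end{lemma}

\begin{proof}
First let $\de_k>0$, and let $\tau\in[0,\infty]$ be the extinction time of $X^k$. This component dies out within one unit of time if each of its occupied sites receives a $k$-death and emits no $k$-arrow during that time. Therefore
\[
\big((1-e^{-\de_k})e^{-2d\la_k}\big)^N\,\P^y\big[0<|X^k_t|\leq N\big]\leq\P^y[t<\tau\leq t+1],
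\]
and the right-hand side tends to zero.

Now let $\de_k=0$, so that $\la_k>0$. We may assume that $y_k\neq\emptyset$, and we will show that $\P^y[|X^k_t|\leq N]\to0$. By (\ref{graph}), a CP contains the cCP that is built from the same arrows and the same initial set, so it suffices to treat $k=2$. Let $\De_t$ be the set of sites within graph distance $t^2$ of $y_2$. By (\ref{count}),
\[
\P^y\big[X^2_t\not\subset\De_t\big]\leq|y_2|\sum_{n>t^2}\frac{(2d\la_2t)^n}{n!}\leq|y_2|\,2^{-t^2}e^{4d\la_2t}.
\]
At most $|\De_t|^N$ nonempty subsets of $\De_t$ have $N$ or fewer elements. Lemma~\ref{L:spread} thus yields
\[
\P^y\big[|X^2_t|\leq N\big]\leq|y_2|\,2^{-t^2}e^{4d\la_2t}+|\De_t|^Ne^{-\la_2t/128}.
\]
This tends to zero, because $|\De_t|\leq|y_2|(2t^2+1)^d$.
\end{proof}

It remains to combine Lemmas~\ref{L:box} and~\ref{L:growth} by means of duality.

\begin{proof}[Proof of Theorem~\ref{T:main}]
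Let $X$ have a shift-invariant initial law concentrated on $\Umix$; one such law is the point mass at $(\Z^d,\Z^d)$. Let $Y$ be an independent 2CP started in $y\in\Ufin$. The function $h(z):=\E[\psib(X_1,z)]$ on $\Ufin$ satisfies $|h|\leq1$ and $h(\zero)=1$. By (\ref{dual}), $\E[\psib(X_{1+t},y)]=\E[h(Y_t)]$, and hence
\[
\Big|\E\big[\psib(X_{1+t},y)\big]-\P[Y_t=\zero]\Big|
\leq\sum_{k=1}^2\E\Big[|h(Y_t)|\,1_{\{Y^k_t\neq\emptyset\}}\Big].
\]
Fix $k$ and $\eps>0$. If $\la_k>0$, take $N$ from Lemma~\ref{L:box}. If $\la_k=0$, take $N:=|y_k|+1$, a value that $|Y^k_t|$ cannot exceed. In either case the $k$-th term is at most $\eps+\P[0<|Y^k_t|\leq N]$. Since $\eps$ is arbitrary, Lemma~\ref{L:growth} shows that both terms tend to zero. As $\zero$ is absorbing, $\P[Y_t=\zero]$ increases to $q(y)$. We conclude that
\[
\lim_{t\to\infty}\E\big[\psib(X_t,y)\big]=q(y)\qquad(y\in\Ufin).
\]
By Lemma~\ref{L:info}, the law of $X_t$ converges weakly to some law $\nu$, which satisfies (\ref{nu}) because the functions $\psib(\,\cdot\,,y)$ are continuous. By the same lemma no other law satisfies (\ref{nu}). In particular, $\nu$ does not depend on the initial law.

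Finally, let $X_0$ have law $\nu$. Then (\ref{dual}), (\ref{nu}) and the Markov property of $Y$ give
\[
\E\big[\psib(X_t,y)\big]=\E\big[\psib(X_0,Y_t)\big]=\E\big[q(Y_t)\big]=q(y)\qquad(t\geq0,\ y\in\Ufin).
\]
So $X_t$ has law $\nu$ for every $t$, which means that $\nu$ is invariant.
\end{proof}

Shift-invariance was used only to obtain (\ref{dense}). The same proof therefore gives convergence to $\nu$ from every initial law that satisfies
\[
\lim_{R\to\infty}\,\sup_{j\in\Z^d}\P\big[X^k_0\cap\big(j+\{-R,\ldots,R\}^d\big)=\emptyset\big]=0\qquad(k=1,2).
\]
This includes all deterministic initial states in which neither component leaves arbitrarily large boxes empty.

\end{document}
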